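\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\E}{{\mathbf E}}
\newcommand{\PP}{{\mathbf P}}
\newcommand{\I}{{\mathbf I}}
\newcommand{\X}{{\mathcal X}}
\newcommand{\Y}{{\mathcal Y}}

\title{Stability of a Markov-modulated Markov chain\\
via a minimum of test functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a Markov chain $(X^t,Y^t)$ on a general state space, in which $X$
evolves autonomously and modulates the $M$ coordinates of $Y$. Foss, Shneer and
Tyurlikov proved that such a chain is positive recurrent if every coordinate
satisfies a growth condition and has a drift that is negative on average under
the stationary law of $X$.

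We give a short proof of their theorem, under either of its two sets of
hypotheses. We apply the ordinary one-step Foster criterion to the minimum of
$M+1$ test functions. The proof uses no coupling, regeneration or ergodic
theorem, and it shows that aperiodicity of $X$ is not needed.
\end{abstract}

\section{Introduction}

We give an elementary proof of the averaging criterion for stability due to
Foss, Shneer and Tyurlikov \cite{FST}. The criterion concerns a Markov chain
$(X^t,Y^t)$ whose first component is a Markov chain in its own right, with a
positive recurrent small set $V$ and stationary distribution $\pi$. The size of
the second component is measured by functions $L_1,\ldots,L_M$, one for each
coordinate. When $L_i$ is large, its drift is essentially bounded by a function
$f_i(x)$. This function may take either sign, but its mean under $\pi$ is
negative. The main theorem of \cite{FST} (Theorem~2, both there and here) says
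that, under a further condition on growth, the set $V\times\{\sum_iL_i\le N\}$
is positive recurrent for some $N$. It is applied in \cite{FST} to wireless
networks that run two protocols at once.

Let us recall the original proof, which is the only one we know in this
generality. Write $u(x)$ for the mean time that the $X$-chain needs to reach
$V$ from $x$.

{\it Step 1.} The law of $X^t$ converges to $\pi$ uniformly over initial points
in $V$. Together with an estimate on the paths of $Y$, this gives a negative
drift of $L_i$ over a long time interval, provided that $x\in V$ and $L_i$ is
large.

{\it Step 2.} One uses the relation $\sup_{x\in V}\E_xu(X^t)=o(t)$ to apply a
Foster criterion with a state-dependent number of steps to
$Hu+\sum_iL_i$, where $H$ is a large constant.

{\it Step 3.} The second set of hypotheses is reduced to the first. This takes
the ergodic theorem and a coupling with the stationary chain, uniform over $V$,
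which is constructed by splitting.

When $X$ takes finitely many values, there is another well-known approach. One
adds to the test function a correction $g(x)$ that evens out the dependence of
the drift on $x$; see \cite{LW} and the references there on random walks in a
half-strip. In our setting this is not enough, for two reasons. The corrected
function has negative drift only where $L_i$ is large, and the remaining region
may be unbounded in $x$. Also, while one coordinate is large and drifts down,
the others may be small and drift up.

Our proof deals with both points by taking a minimum. Roughly speaking, we use
\[
W=\min(W_0,\ldots,W_M),\qquad
W_0=2\sum_jL_j+Hu,\qquad
W_i\approx L_i+2\sum_{j\ne i}L_j+g_i+c .
\]
The function $W_0$ has negative drift when $x\notin V$, and $W_i$ has negative
drift when $L_i+Hu\ge c$. Since $L_i$ has weight $2$ in $W_0$ and weight $1$ in
$W_i$, outside the target set the minimum is always attained by a function
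whose drift is negative. The drift of $W$ is then negative too. No limit has to
be uniform over $V$, and bounded convergence under $\pi$ takes the place of the
limit theorems in Steps 1--3.

The choice of $W$ is the contribution of this note; its ingredients are known.
Apart from the factor $2$, $W_0$ is the test function of \cite{FST}. That a
minimum of supermartingales is a supermartingale is classical, and criteria
with one test function per coordinate appear already in \cite{Rosberg}.
Lemma~\ref{l:corr}, which supplies the $g_i$, is a one-sided relative of the
bounds for Poisson's equation in \cite{GM,GLL}. We prove it directly, using the
recursion familiar from optimal stopping and the filling scheme
\cite{Shiryaev,Rost} and the integration argument behind the maximal ergodic
lemma \cite{Garsia}. The time average in Lemma~\ref{l:flat} is the usual device
for turning a drift over $n$ steps into a drift over one step.

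Section~\ref{s:one} contains the assumptions on $X$, Lemma~\ref{l:corr} and the
one-dimensional statement. The main theorem is proved in
Section~\ref{s:multi}. Two routine facts are checked in Appendix~A.

\section{Stability of two-component chains using a one-step test function}

Let $\{(X^t,Y^t)\}_{t\ge0}$ be a time-homogeneous Markov chain on a product
$\X\times\Y$ of measurable spaces with countably generated sigma-algebras.
All sets and functions are measurable. Subscripts of $\PP$ and $\E$ show the
initial state, and $\nu F$ stands for $\int F\,d\nu$. We write
\[
QW(x,y)=\E_{x,y}W(X^1,Y^1),\qquad \Delta W=QW-W .
\]
A function of $x$ alone, or of $y$ alone, is also viewed as a function on
$\X\times\Y$. As in \cite{FST}, a set is {\it positive recurrent} if the first
time $t\ge1$ at which the chain visits it is a.s.\ finite from every initial
state, and has bounded mean over initial states in the set.

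\subsection{One-dimensional case}\label{s:one}

We keep the labels of \cite{FST} for the conditions. Their condition A1,
aperiodicity, is omitted.

\begin{itemize}
\item[A0.] The law $P(x,\cdot)$ of $X^1$ under $\PP_{x,y}$ does not depend on
$y$. Thus $Qg=Pg$ for functions $g$ of $x$.
\item[A2.] Some set $V\subset\X$ is positive recurrent for $\{X^t\}$. We put
$\tau=\min\{t\ge1:X^t\in V\}$ and $s_0=\sup_{x\in V}\E_x\tau<\infty$.
\item[A3.] For some integer $m\ge1$, some $p>0$ and some probability measure
$\mu$, we have $P^m(x,\cdot)\ge p\mu(\cdot)$ for all $x\in V$.
\end{itemize}

Such a chain has a unique stationary distribution $\pi$
\cite[Chapter~10]{MT}. It enters the statements below, and the proofs use only
the identity $\pi P=\pi$.

Put $u(x)=\E_x\tau$ for $x\notin V$ and $u(x)=0$ for $x\in V$. Conditioning on
the first step gives
\begin{equation}\label{e:u}
1+Pu(x)=\E_x\tau,\qquad x\in\X .
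\end{equation}
Hence $1+Pu=u$ outside $V$, and $1+Pu\le u+s_0$ everywhere. In the proofs we
assume that $u$ is finite, which loses no generality (see Appendix~A).

\begin{lemma}\label{l:corr}
Assume A0, A2 and A3, and let $F$ be a bounded function on $\X$ with $\pi F<0$.
Then there is a function $g:\X\to[0,\infty)$, bounded on $V$, such that
$F+Pg\le g$.
\end{lemma}

{\sc Proof.} Let $K=\sup|F|$, and define
\[
g_0=0,\qquad g_{n+1}=(F+Pg_n)^+ .
\]
Each $g_n$ is bounded, and the sequence increases to a limit
$g:\X\to[0,\infty]$. By monotone convergence, $F+Pg\le g$. It remains to bound
$g$.

First we show that $\mu g<\infty$. Since $\pi P=\pi$,
\[
0\le\pi g_{n+1}-\pi g_n=\pi(g_{n+1}-Pg_n)=\pi\max(F,-Pg_n).
\]
If $g$ were infinite everywhere, the right-hand side would tend to $\pi F<0$ by
bounded convergence. So $g(x_0)<\infty$ for some $x_0$. By A2, there is a $t$
with $P^t(x_0,V)>0$. By A3 and the inequality $Pg\le g+K$,
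\[
P^t(x_0,V)\,p\,\mu g\le P^{t+m}g(x_0)\le g(x_0)+(t+m)K<\infty .
\]

Now let $b_n=\sup_Vg_n$ and $w_n=b_n+Ku-g_n$, so that $\inf_Vw_n=0$. We have
$w_n\ge0$ everywhere, by induction on $n$: if $w_n\ge0$, then outside $V$
\[
g_{n+1}\le K+Pg_n\le b_n+K(1+Pu)\le b_{n+1}+Ku .
\]
Also, $g_n\le g_{n+1}\le K+Pg_n$ and $1+Pu\le u+s_0$ give $Pw_n\le w_n+Ks_0$.
Therefore, for $x\in V$,
\[
p\,(b_n-\mu g)\le p\,\mu w_n\le P^mw_n(x)\le w_n(x)+mKs_0 .
\]
Taking the infimum over $x\in V$, we get $b_n\le b:=\mu g+mKs_0/p$ for all $n$.
Hence $g\le b+Ku$. \qed

\medskip
In the one-dimensional case there is a single function $L:\Y\to[0,\infty)$,
subject to the following conditions.

\begin{itemize}
\item[B1.] $\E_{x,y}|L(Y^1)-L(y)|\le U$ for some constant $U$ and all $x,y$.
\item[B2.] $\Delta L(x,y)\le f(x)+h(L(y))$ for all $x,y$, where $f$ is
$\pi$-integrable with $\pi f<0$, and $h:[0,\infty)\to[0,\infty)$ is
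non-increasing and tends to $0$.
\end{itemize}

\begin{theorem}\label{t:one}
Assume A0, A2, A3, B1 and B2. Then $V\times\{y:L(y)\le N\}$ is positive
recurrent for all sufficiently large $N$.
\end{theorem}

{\sc Proof.} Since $\Delta L\le U$ and $h\ge0$, condition B2 still holds with
$\max(-K,\min(f,U))$ in place of $f$, if $K$ is large. So we may take $f$
bounded, and the claim is the case $M=1$ of Theorem~\ref{t:main} below. \qed

\subsection{Multivariate case}\label{s:multi}

Let $L_1,\ldots,L_M:\Y\to[0,\infty)$ be given, and put $L=\sum_iL_i$. In
\cite{FST} the space $\Y$ is a product and $L_i$, denoted there by $L_{2,i}$,
depends only on the $i$th coordinate; we do not need this structure. The
following conditions refer to every $i=1,\ldots,M$.

\begin{itemize}
\item[$\widetilde{B1}$.] $\E_{x,y}|L_i(Y^1)-L_i(y)|\le U$ for some constant $U$
and all $x,y$.
\item[$\widetilde{B2}$.] $\Delta L_i(x,y)\le f_i(x)+h_i(L_i(y))$ for all $x,y$,
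where $f_i$ is bounded with $\pi f_i=-\varepsilon_i<0$, and
$h_i:[0,\infty)\to[0,\infty)$ is non-increasing and tends to $0$.
\end{itemize}

For $M\ge2$ we also need one of the next two conditions.

\begin{itemize}
\item[$\widetilde{B3}$.]
$\displaystyle\limsup_{t\to\infty}\ \frac1t\sup_{x\in V,\,y\in\Y}
\E_{x,y}\bigl(L_i(Y^t)-L_i(y)\bigr)\le0$.
\item[$\widehat B$.] There is a uniformly integrable family of random variables
$\{\varphi_{x,i}\}_{x\in\X}$ with means $f_i(x)$ such that, for all $x,y$,
\[
L_i(Y^1)-L_i(y)\le\varphi_{x,i}+h_i(L_i(y))\qquad\PP_{x,y}\text{-a.s.}
\]
\end{itemize}

Condition $\widehat B$ of \cite{FST} asks for such a bound at every time $t$,
with independent variables $\varphi^t_{x,i}$; we have kept only the case $t=0$.
Their condition also implies $\widetilde{B2}$, by taking expectations ($f_i$ is
bounded by uniform integrability). So both versions of \cite[Theorem~2]{FST}
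are contained in Theorem~\ref{t:main}.

Conditions $\widetilde{B3}$ and $\widehat B$ are used only through the next
lemma. It says that a bounded change of $L_i$ removes almost all of its upward
drift.

\begin{lemma}\label{l:flat}
Assume A0, A2, A3, $\widetilde{B1}$, $\widetilde{B2}$, and either
$\widetilde{B3}$ or $\widehat B$. For every $i$ and every $\eta>0$ there are a
function $\Lambda_i$ on $\X\times\Y$, a bounded function $r_i$ on $\X$ and a
constant $C$ such that
\[
L_i\le\Lambda_i\le L_i+C,\qquad \Delta\Lambda_i\le r_i,\qquad \pi r_i\le\eta .
\]
\end{lemma}

We first deduce the main theorem from this lemma.

\begin{theorem}\label{t:main}
Assume A0, A2, A3, $\widetilde{B1}$, $\widetilde{B2}$ and, if $M\ge2$, either
$\widetilde{B3}$ or $\widehat B$. Then $D=V\times\{y:L(y)\le N\}$ is positive
recurrent for all sufficiently large $N$. Moreover, with
$\delta=\frac14\min_i\varepsilon_i$ and $H=2MU+\delta$, the time
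$\tau_D=\min\{t\ge1:(X^t,Y^t)\in D\}$ satisfies
\begin{equation}\label{e:bound}
\E_{x,y}\tau_D\le\frac{2L(y)+H\,\E_x\tau}{\delta}\qquad\text{for all }x,y .
\end{equation}
\end{theorem}

{\sc Proof of Theorem~\ref{t:main}.} We use the Foster criterion in the
following form (see Appendix~A): if $W$ is finite and non-negative, and
$\Delta W\le-\delta$ outside $D$, then $\E_{x,y}\tau_D\le1+QW(x,y)/\delta$ for
all $x,y$.

Take $\Lambda_j$, $r_j$ and a common $C$ from Lemma~\ref{l:flat}, with
$\eta=\delta/(2M)$. (If $M=1$, all sums over $j\ne i$ below are empty, the lemma
is not needed, and we put $C=0$.) For $c\ge0$ consider the bounded functions
\[
F_i(x)=f_i(x)+2\sum_{j\ne i}r_j(x)+\delta+h_i\bigl((c-Hu(x))^+\bigr).
\]
The first three terms together have $\pi$-mean at most $-2\delta$. The mean of
the last term tends to $0$ as $c\to\infty$, by bounded convergence. Fix $c$
such that $\pi F_i<0$ for all $i$, and let $g_i$ be the function that
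Lemma~\ref{l:corr} provides for $F_i$. Define
\[
W_0=2L+Hu,\qquad
W_i=L_i+2\sum_{j\ne i}\Lambda_j+g_i+c\quad(1\le i\le M),\qquad
W=\min_{0\le i\le M}W_i .
\]
Since $0\le\Lambda_j-L_j\le C$ and $u,g_i\ge0$, we have, for $i\ge1$,
\begin{equation}\label{e:compare}
L_i-g_i-c-2MC\le W_0-W_i\le L_i+Hu-c .
\end{equation}
By $\widetilde{B1}$ and \eqref{e:u}, at every point
\begin{equation}\label{e:W0}
QW\le QW_0\le2L+2MU+H(\E_x\tau-1)=2L+H\,\E_x\tau-\delta .
\end{equation}
Let $N\ge M(\max_i\sup_Vg_i+c+2MC)$, and fix $(x,y)\notin D$. There are two
cases.

Suppose that $W=W_i$ at $(x,y)$ for some $i\ge1$. The right inequality in
\eqref{e:compare} gives $L_i\ge(c-Hu)^+$. As $QW\le QW_i$ and $h_i$ is
non-increasing, at this point
\[
\Delta W\le\Delta W_i\le f_i+h_i(L_i)+2\sum_{j\ne i}r_j+Pg_i-g_i
\le F_i-\delta+Pg_i-g_i\le-\delta .
\]

Otherwise $W=W_0<W_i$ at $(x,y)$ for all $i\ge1$. The left inequality in
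\eqref{e:compare} gives $L_i<g_i+c+2MC$ for all $i$. If $x$ were in $V$, this
would imply $(x,y)\in D$. So $x\notin V$ and $\E_x\tau=u(x)$, and \eqref{e:W0}
reads $QW\le W-\delta$.

Thus $\Delta W\le-\delta$ outside $D$. The Foster criterion and \eqref{e:W0}
give \eqref{e:bound}. Its right-hand side is finite, and is at most
$(2N+Hs_0)/\delta$ on $D$. \qed

\medskip
{\sc Proof of Lemma~\ref{l:flat}.} We fix $i$ and omit it from the notation; in
particular, $L$ now stands for $L_i$.

\smallskip
{\it Under $\widetilde{B3}$ we average $L$ over time.} By $\widetilde{B1}$,
$|Q^tL-L|\le tU$. Together with $\widetilde{B3}$, this gives a constant $d\ge0$
such that
\begin{equation}\label{e:growth}
Q^tL-L\le d+\eta t/2+Uu,\qquad t=0,1,\ldots,
\end{equation}
on $V\times\Y$. The bound extends to all of $\X\times\Y$ by induction on $t$,
since for $x\notin V$
\[
Q^{t+1}L-L=Q(Q^tL-L)+\Delta L\le d+\eta t/2+U(Pu+1)=d+\eta t/2+Uu .
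\]
Put $\Lambda=nU+\frac1n\sum_{t=0}^{n-1}Q^tL$. Then $L\le\Lambda\le L+2nU$ and,
by \eqref{e:growth},
\[
\Delta\Lambda=\frac{Q^nL-L}{n}\le
r:=\min\Bigl(U,\ \frac\eta2+\frac{d+Uu}{n}\Bigr).
\]
By bounded convergence, $\pi r\le\eta$ if $n$ is large.

\smallskip
{\it Under $\widehat B$ we flatten $L$ near zero.} Let $g$ be given by
Lemma~\ref{l:corr} for $F=f+\varepsilon/2$, and let $K=\sup|F|$. Choose $k>0$
with $K\pi(g>k)\le\eta/2$, and put $\gamma=\min(g,k)$. Since
$P\gamma\le\min(Pg,k)$,
\begin{equation}\label{e:trunc}
F+P\gamma-\gamma\le K\,\I(g>k).
\end{equation}
For $a>0$ let
\[
\Lambda=\Phi(L+\gamma),\qquad \Phi(z)=\sqrt{z^2+a^2},
\]
so that $L\le\Lambda\le L+k+a$. Given the initial state $(x,y)$, write
\[
z=L(y)+\gamma(x),\qquad \xi=\varphi_x+h(L(y))+\gamma(X^1)-\gamma(x).
\]
By $\widehat B$, $0\le L(Y^1)+\gamma(X^1)\le z+\xi$ a.s. The function $\Phi$
increases on $[0,\infty)$, with $|\Phi'|\le1$ and $0\le\Phi''\le1/a$. So
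Taylor's formula gives
\begin{equation}\label{e:taylor}
\Delta\Lambda(x,y)\le\E_{x,y}\Phi(z+\xi)-\Phi(z)
\le\Phi'(z)\,\E_{x,y}\xi+\E_{x,y}\min(2|\xi|,\xi^2/a).
\end{equation}
Since $|\xi|\le|\varphi_x|+h(0)+k$, the variables $\xi$ are uniformly integrable
over $(x,y)$. Hence the last term of \eqref{e:taylor} tends to $0$ as
$a\to\infty$, uniformly in $(x,y)$.

For the other term, \eqref{e:trunc} gives
$\E_{x,y}\xi\le K\I(g(x)>k)+h(L(y))-\varepsilon/2$. Choose $l$ with
$h(l)\le\varepsilon/2$. If $h(L(y))>\varepsilon/2$, then $z\le l+k$. As
$0\le\Phi'(z)\le\min(1,z/a)$, it follows that
\[
\Phi'(z)\,\E_{x,y}\xi\le K\,\I(g(x)>k)+h(0)(l+k)/a .
\]
So, for large $a$, we have $\Delta\Lambda\le r:=K\I(g>k)+\eta/2$, and
$\pi r\le\eta$. \qed

\begin{remark}
The implication from $\widehat B$ to $\widetilde{B3}$, which is Lemma~3 of
\cite{FST}, was not needed, but it now follows. Take $\Lambda_i$, $r_i$ and $C$
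from Lemma~\ref{l:flat}, and $g$ from Lemma~\ref{l:corr} with $F=r_i-2\eta$.
Then $\Delta(\Lambda_i+g)\le2\eta$, so $Q^tL_i-L_i\le C+\sup_Vg+2\eta t$ on
$V\times\Y$. Here $\eta>0$ is arbitrary.
\end{remark}

\section*{Appendix A}

{\sc The Foster criterion} (see, e.g., \cite[Chapter~11]{MT}). Write
$Z^t=(X^t,Y^t)$ and $\sigma=\min\{t\ge0:Z^t\in D\}$. If $W$ is finite and
non-negative and $\Delta W\le-\delta$ outside $D$, then
$W(Z^{t\wedge\sigma})+\delta(t\wedge\sigma)$ is a supermartingale. Hence
$\delta\,\E_{x,y}\sigma\le W(x,y)$. Conditioning on the first step gives
$\E_{x,y}\tau_D\le1+QW(x,y)/\delta$. \qed

\medskip
{\sc Reduction to finite $u$.} Condition A2 allows $u(x)=\infty$ for some
$x\notin V$. The set $\X_0=\{u<\infty\}$ contains $V$. It is absorbing, because
$Pu<\infty$ on $\X_0$ by \eqref{e:u}. By A2, the $X$-chain enters $\X_0$ a.s.,
so $P^t(x,\X_0)\to1$ for every $x$. Hence $\pi(\X_0)=1$, and A3 gives
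$\mu(\X_0)=1$. All the hypotheses therefore pass to the chain restricted to
$\X_0\times\Y$, a set which contains $D$. From any other initial state the
chain a.s.\ reaches $\X_0\times\Y$, and then, by the strong Markov property, it
a.s.\ reaches $D$. For such a state \eqref{e:bound} holds trivially. \qed

\begin{thebibliography}{9}

\bibitem{FST} S.~Foss, S.~Shneer and A.~Tyurlikov. Stability of a
Markov-modulated Markov chain, with application to a wireless network governed
by two protocols. {\it Stochastic Systems} {\bf 2} (2012), 208--231.
arXiv:1105.0270.

\bibitem{Garsia} A.~M.~Garsia. A simple proof of E.~Hopf's maximal ergodic
theorem. {\it J. Math. Mech.} {\bf 14} (1965), 381--382.

\bibitem{GLL} P.~W.~Glynn, N.~Lin and Y.~Liu. Computable bounds on the solution
to Poisson's equation for general Harris chains. arXiv:2504.01703 (2025).

\bibitem{GM} P.~W.~Glynn and S.~P.~Meyn. A Liapounov bound for solutions of the
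Poisson equation. {\it Ann. Probab.} {\bf 24} (1996), 916--931.

\bibitem{LW} C.~H.~Lo and A.~R.~Wade. Non-homogeneous random walks on a half
strip with generalized Lamperti drifts. arXiv:1512.04242 (2015).

\bibitem{MT} S.~P.~Meyn and R.~L.~Tweedie. {\it Markov Chains and Stochastic
Stability}, 2nd ed. Cambridge University Press, 2009.

\bibitem{Rosberg} Z.~Rosberg. A positive recurrence criterion associated with
multidimensional queueing processes. {\it J. Appl. Probab.} {\bf 17} (1980),
790--801.

\bibitem{Rost} H.~Rost. Markoff-Ketten bei sich f\"ullenden L\"ochern im
Zustandsraum. {\it Ann. Inst. Fourier} {\bf 21} (1971), 253--270.

\bibitem{Shiryaev} A.~N.~Shiryaev. {\it Optimal Stopping Rules}. Springer, 1978.

\end{thebibliography}

\end{document}
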